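# A short proof of the polynomial–exponential dichotomy for ordered structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oudrar proved that the profile of a hereditary class of finite ordered binary structures is eventually polynomial if its members have monomorphic decompositions of bounded size, and is at least exponential otherwise. Oudrar and Pouzet extended this to all arities. We give a short proof for all arities. The lower bound comes from one greedy choice inside a finite structure, with no Ramsey theory and no list of unavoidable configurations. A second argument, also free of cases, gives the optimal lower bound in every arity. For binary structures this is the Fibonacci sequence.

## 1. Results and background

An *ordered structure* is a linearly ordered set with finitely many further relations. Throughout, the signature is fixed and the further relations have arities between $1$ and $k$. Binary structures are the case $k=2$. Substructures are always induced.

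A class $\mathcal C$ of finite ordered structures is *hereditary* if it is closed under isomorphism and substructures. Its *profile* $\varphi_{\mathcal C}(n)$ counts its $n$-element members up to isomorphism. The *age* of a structure is the class of finite structures that embed in it.

A *monomorphic decomposition* [PT] is a partition of the domain such that two finite subsets are isomorphic whenever they have the same number of points in each part. It is an *interval decomposition* if its parts are intervals of the order.

**Theorem 1.** *Let $\mathcal C$ be a hereditary class of finite ordered structures.*

*(a) Suppose that every member of $\mathcal C$ has a monomorphic decomposition into at most $\ell+1$ parts. Then $\mathcal C$ is a finite union of ages of ordered structures having such a decomposition, and $\varphi_{\mathcal C}$ is eventually a polynomial of degree at most $\ell$.*

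*(b) If there is no such $\ell$, then $\varphi_{\mathcal C}(n)\ge 2^{\lfloor n/k\rfloor}$ for all $n$.*

*Both statements also hold with "interval" in place of "monomorphic".*

Define $g_k(n)=1$ for $0\le n<k$, and $g_k(n)=g_k(n-1)+g_k(n-k)$ for $n\ge k$. Thus $g_2$ is the Fibonacci sequence $1,1,2,3,5,\dots$

**Theorem 2.** *In case (b), $\varphi_{\mathcal C}(n)\ge g_k(n)$ for all $n$. For every $k$, some class attains this bound for all $n$.*

### Previous work

For $k=2$, Theorem 1 gives the dichotomy that is the concluding main theorem of Oudrar's thesis [O1, §8.3], and Theorem 2 gives the Fibonacci bound obtained there. The thesis conjectures the dichotomy for all arities [O1, §7.3.3]. Its proof uses well-quasi-ordering, Ramsey's theorem and a catalogue of 1246 infinite ordered digraphs (1242 in the later version [O2]), whose profiles are then estimated. The first two parts of the thesis treat independent questions and are not discussed here.

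The other known proofs are as follows.

- Kaiser and Klazar [KK] proved the jump from polynomial to Fibonacci growth for permutations. Huczynska and Vatter [HV] gave a short proof of that case using grid classes.
- Balogh, Bollobás and Morris [BBM] proved the jump for ordered graphs, along with further jumps that we do not consider.
- Klazar [K] proved the jump from polynomially bounded to Fibonacci growth for edge-coloured ordered complete graphs, which encode binary structures. This is the shortest earlier proof I know for the binary case. Like [BBM], it finds several types of unavoidable configuration and counts the substructures of each.
- Hančl and Klazar [HK] proved the bound $g_3(n)$ for ordered 3-uniform hypergraphs and $n\ge23$, by a considerably longer analysis of the same kind.
- Oudrar and Pouzet [OP] proved the dichotomy in all arities. They reduce to an age by well-quasi-ordering, extract an "almost multichainable" structure by Ramsey's theorem, and count its substructures. Their lower bound on the growth rate is the largest root of $X^{h+1}-X^h-1$, where $h$ is an auxiliary threshold that can exceed $k-1$.

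### What is new

We compare only *consecutive* points. Exchanging a point for its neighbour does not change the position of any other point. Such exchanges can therefore be made independently, and each can be read off from the isomorphism type. This gives the exponential bound directly (Lemma 4), with no need to classify or homogenize anything. Apart from counting, the proof of Theorem 1 uses only Dickson's lemma and compactness.

Theorem 2 is proved by one recursion that is the same for all structures and all arities. To my knowledge it is new for $k\ge4$. For $k=3$ it removes the restriction $n\ge23$.

Several ingredients are borrowed. Our comparison of two points is the equivalence relation of [O1, §7.2.5] and [OP], restricted to consecutive points. For graphs, our blocks are the homogeneous blocks of [BBM]. Independent binary choices are used in [BBM] and [HK] for particular configurations. Lemma 5 follows the familiar method of counting down-sets of integer vectors, as in [HV].

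## 2. Breaks

For finite subsets $A,B$ of an ordered structure, write $A\cong B$ if they induce isomorphic substructures. **The only possible isomorphism is the increasing bijection.** We write $A+x$ for $A\cup\{x\}$.

A pair $\{x,y\}$ of consecutive points is a *break* if there is a set $W$ of at most $k-1$ other points such that
$$W+x\not\cong W+y.$$
We call $W$ a *witness*. Cutting a finite structure at all its breaks divides it into intervals, its *blocks*.

**Lemma 3.** *Every monomorphic decomposition separates the two points of every break. The blocks of a finite structure form an interval decomposition.*

*Proof.* The first statement is immediate from the definitions.

Suppose that $x,y$ are consecutive and do not form a break, and let $A$ contain neither. The increasing bijection $A+x\to A+y$ fixes $A$. It preserves every relation, because a tuple containing $x$ involves at most $k-1$ other points, and these do not form a witness. So $A+x\cong A+y$.

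By such moves, any set can be pushed to the left within each block without changing its isomorphism type. The resulting set depends only on the number of points in each block. ∎

## 3. Many breaks

**Lemma 4.** *A finite ordered structure with at least $4kn$ breaks has at least $2^{\lfloor n/k\rfloor}$ pairwise non-isomorphic $n$-element substructures.*

*Proof.* Put $m=\lfloor n/k\rfloor$. Taking every second break gives $2kn$ disjoint breaks. Fix a witness for each, and say that two of these breaks *conflict* if one meets the witness of the other.

Among any $r$ of them there are at most $(k-1)r$ conflicts, so one conflicts with at most $2k-2$ others. Keep it, discard those others, and repeat. Each step uses up fewer than $2k$ breaks. We thus obtain breaks $e_1,\dots,e_m$ without conflicts, with witnesses $W_1,\dots,W_m$.

The union of the $W_i$ misses every $e_j$ and has at most $(k-1)m\le n-m$ points. Enlarge it to a set $U$ of exactly $n-m$ points that still misses every $e_j$. Consider the $2^m$ sets
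$$U\cup\{z_1,\dots,z_m\},\qquad z_i\in e_i .$$
The two points of each $e_i$ are consecutive, so the increasing bijection between two of these sets fixes $U$ and sends each $z_i$ to the corresponding $z_i'$. If $z_i\ne z_i'$ for some $i$, it is not an isomorphism, since it maps $W_i+z_i$ onto $W_i+z_i'$. ∎

## 4. Few breaks

We use Dickson's lemma: every subset of $\mathbb N^d$ has finitely many minimal elements in the coordinatewise order.

**Lemma 5.** *If the members of a hereditary class $\mathcal C$ have boundedly many breaks, then $\varphi_{\mathcal C}$ is eventually a polynomial and $\mathcal C$ is a finite union of ages.*

*Proof.* Delete a point from a block with more than $k$ points. By Lemma 3, the isomorphism type of the result does not depend on which point of the block is deleted, and no break appears inside an old block. No boundary between blocks is lost either. Indeed, a break and its witness together have at most $k$ points in any one block, so we may assume that the deleted point is not among them. Thus the deletion just shortens one block.

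Shortening every block of size greater than $k$ to size $k$ turns $R\in\mathcal C$ into its *core*. Cores have bounded size, so there are finitely many up to isomorphism. Fix a core $S$, and let $d$ be the number of its blocks of size $k$. For $R$ with core $S$, let $u(R)\in\mathbb N^d$ record how many points were deleted from each of these blocks.

The vector $u(R)$ determines $R$ up to isomorphism. It gives the block sizes, and by Lemma 3 every set of at most $k$ points of $R$ is isomorphic to any subset of $S$ with the same number of points in each block. By the first paragraph,
$$D=\{u(R): R\in\mathcal C\text{ has core }S\}$$
is closed downwards, and $u(R)\le u(R')$ implies that $R$ embeds in $R'$.

Let $t$ bound the coordinates of the minimal elements of $\mathbb N^d\setminus D$. Whether $u\in D$ then depends only on the numbers $\min(u_i,t)$. So $D$ is a finite disjoint union of *cones*. In each cone, some $j\ge0$ coordinates range freely over the integers $\ge t$, and the others are fixed.

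A cone with $j=0$ is a single structure. A cone with $j\ge1$ contributes $\binom{n-c+j-1}{j-1}$ structures of each size $n\ge c$, where $c$ is the size of its smallest structure. Summing over cones and cores shows that $\varphi_{\mathcal C}$ is eventually a polynomial.

Finally, give all free coordinates of a cone the value $t$, then $t+1$, and so on. Each of the resulting structures embeds in the next. The age of their union contains the structures of the cone and is contained in $\mathcal C$. Hence $\mathcal C$ is a finite union of ages. ∎

**Proof of Theorem 1.** Read "decomposition" throughout as either "monomorphic decomposition" or "interval decomposition". We use two standard observations.

(i) A structure with a decomposition into at most $\ell+1$ parts has at most $(n+1)^\ell$ non-isomorphic $n$-element substructures.

(ii) A structure has a decomposition into at most $\ell+1$ parts if all its finite substructures do. To see this, regard a decomposition as a map from the domain to $\{0,\dots,\ell\}$, nondecreasing in the interval case. Each condition on this map involves finitely many points, so compactness applies.

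Under the hypothesis of (a), Lemma 4 and (i) show that the number of breaks is bounded on $\mathcal C$. So Lemma 5 applies. The structures it provides have the required decompositions by (ii), and then the degree is at most $\ell$ by (i).

Under the hypothesis of (b), the number of breaks is unbounded by Lemma 3. So Lemma 4 applies for every $n$. ∎

Applying the theorem to an age and using (ii) gives the version for a single structure, also stated in [O1, §8.3]. The profile of the age of an ordered structure is eventually polynomial if the structure has a finite monomorphic decomposition, and at least exponential otherwise. It also follows that an ordered structure has a finite monomorphic decomposition if and only if it has a finite interval decomposition.

## 5. The optimal bound

We now prove Theorem 2.

For sharpness, take the ordered $k$-uniform hypergraphs whose edges are pairwise disjoint intervals. (For $k=3$ this is the example in [HK].) This class is hereditary. Its profile is $g_k$, since the first vertex is either isolated or begins an edge.

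For the lower bound, let $\mathcal C$ be as in (b). By Lemma 3, its members have unboundedly many breaks.

### Step 1: a limit structure

An *$N$-configuration* is a member of $\mathcal C$ with a list of $N$ disjoint breaks and their witnesses, which together cover its domain. A break survives in any substructure containing it and its witness. So $N$-configurations exist for all $N$, and each restricts to an $(N-1)$-configuration. For each $N$ there are finitely many up to isomorphism.

König's lemma now gives a countable structure $R$, with age contained in $\mathcal C$, that has disjoint breaks $\{x_j,y_j\}$ with witnesses $W_j$ for $j=1,2,\dots$

Pass to a subsequence on which $|W_j|$ is constant and each of the sequences $(x_j)$, $(y_j)$ and ($i$-th point of $W_j$) is constant or strictly monotone. Restrict $R$ to the points of these sequences.

Embed the countable order of $R$ in $[0,1]$. It has finitely many accumulation points, since it is a union of finitely many monotone sequences. Cut immediately before and after each accumulation point, and once between any two successive ones. This divides $R$ into finitely many intervals, each finite or ordered like $\mathbb N$ or its reverse.

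Call the infinite intervals *rays*, and enumerate each ray starting from its endpoint. Let $S$ be a finite subset of the union of the rays. Its *shape* is the formal sum of the rays containing its points, with multiplicity. We say that $S$ is *beyond* a finite set $Z$ if, in the enumeration of each ray, the points of $S$ come after those of $Z$. Because rays are intervals, we have:

> $(*)$ If $S$ and $S'$ have the same shape and are beyond $Z$, then the increasing bijection $Z\cup S\to Z\cup S'$ fixes $Z$. On each ray it sends the $i$-th point of $S$ to the $i$-th point of $S'$.

### Step 2: a minimal active pair

Let $K$ be a finite set and $s$ a shape with $|s|$ terms. Call $(K,s)$ *active* if $|K|+|s|\le k$ and, beyond every finite set, there are sets $P,Q$ of shape $s$ with $K\cup P\not\cong K\cup Q$.

An active pair exists. Let $K$ consist of the constant entries of the $W_j$. For all large $j$, the consecutive points $x_j,y_j$ lie in the same ray. Hence, for large $j$, the sets $(W_j\setminus K)+x_j$ and $(W_j\setminus K)+y_j$ have the same shape and lie beyond any prescribed finite set. Some shape occurs infinitely often, and it forms an active pair with $K$.

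Now fix an active pair $(K,s)$ with $d=|s|$ as small as possible. Clearly $d\ge1$. Write $s=I_1+\dots+I_d$, and extend this list of rays periodically by $I_{a+d}=I_a$. Any $d$ successive terms have sum $s$.

### Step 3: the recursion

**Claim.** *Let $n\ge|K|$ and $a\ge1$, and let $Z\supseteq K$ be finite. There are $g_k(n)$ sets $S$ beyond $Z$, all of shape $I_a+\dots+I_{a+n-|K|-1}$, for which the sets $K\cup S$ are pairwise non-isomorphic.*

*Proof.* We use induction on $n$. If $n<k$, any one set of this shape beyond $Z$ will do. So let $n\ge k$, which gives $n-d\ge|K|$.

Choose a point $v\in I_a$ beyond $Z$. By minimality, $(K+v,\,s-I_a)$ is not active. So there are a finite set $Z'$ and an isomorphism type $\tau$ such that
$$(K+v)\cup T\ \text{ has type }\tau\ \text{ for every }T\text{ of shape }s-I_a\text{ beyond }Z'.$$
Since $(K,s)$ is active, there is a set $P$ of shape $s$ beyond $Z$ such that $K\cup P$ does not have type $\tau$. Enlarge $Z'$ to contain $Z$, $P$ and $v$.

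Induction gives $g_k(n-1)$ sets $S'$ for the data $(n-1,\,a+1,\,Z')$, and $g_k(n-d)$ sets $S''$ for the data $(n-d,\,a+d,\,Z')$. All the sets
$$S'+v\qquad\text{and}\qquad S''\cup P$$
are beyond $Z$ and have the required shape. We check that they are pairwise non-isomorphic after adding $K$.

By $(*)$, an isomorphism between two sets of the first kind fixes $v$, and one between two sets of the second kind fixes $P$. Removing $v$ or $P$ would contradict the induction hypothesis.

To compare the two kinds, define the *head* of $S$ to be its subset of shape $s$ that uses the earliest points of $S$ on each ray. By $(*)$, an isomorphism $K\cup S_1\to K\cup S_2$ fixes $K$ and maps head to head. The head of $S'+v$ is $T+v$ for some $T\subseteq S'$ of shape $s-I_a$, so together with $K$ it has type $\tau$. The head of $S''\cup P$ is $P$, and $K\cup P$ does not have type $\tau$.

Since $g_k$ is nondecreasing and $d\le k$, we have found
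$$g_k(n-1)+g_k(n-d)\ \ge\ g_k(n)$$
sets, as required. ∎

The sets $K\cup S$ have $n$ points and induce members of $\mathcal C$. So $\varphi_{\mathcal C}(n)\ge g_k(n)$ for $n\ge|K|$. For $n<|K|$ we have $g_k(n)=1$, and the bound is trivial. This proves Theorem 2. ∎

## 6. A complement: the finite basis

The proofs in [O1] and [OP] pass through a finite basis theorem. We did not need it, but breaks give a short proof of it too. We do not recover the explicit catalogue for digraphs.

**Proposition 6** ([O1, §7.3.3], [OP]). *For each finite signature there are finitely many ordered structures without a finite interval decomposition such that every ordered structure without one embeds one of them.*

*Proof.* Let $R$ have no finite interval decomposition. Call an interval $[x,y]$ *bad* if $W+x\not\cong W+y$ for some set $W$ of at most $k-1$ points outside $[x,y]$. Every break of a finite substructure spans a bad interval. By Lemma 3 and (ii), $R$ contains arbitrarily large families of disjoint bad intervals.

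Cut $R$ between two disjoint bad intervals. One side still contains arbitrarily large such families, and the other side contains a bad interval. Keep that interval and repeat on the first side. This yields infinitely many disjoint bad intervals $[x_j,y_j]$, with corresponding sets $W_j$.

List $x_j,y_j,W_j$ as a tuple $t_j$; we may assume that these tuples have equal length. Put $r=\max(k,2)$. By Ramsey's theorem, pass to a subsequence on which the isomorphism type of $(t_{j_1},\dots,t_{j_r})$, with its entries named, is the same for all $j_1<\dots<j_r$.

This type determines the substructure on the union of the $t_j$, so there are finitely many possibilities for that substructure. It has no finite interval decomposition, because such a decomposition would need a cut inside each of the disjoint intervals $[x_j,y_j]$. ∎

Discarding redundant members makes the basis an antichain under embedding. By Theorem 2, the age of each member has profile at least $g_k$.
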